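\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\Rm}{R_{\rm max}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Nelkin exponents for the Burgers equation: a sharp law for the tradeoff between precision and Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The scaling exponents of velocity-gradient moments must be extracted from calculations with a finite Reynolds number $\Rm$ and a finite number $D$ of digits. For the Burgers equation, with any nonconstant analytic periodic initial condition and at all but finitely many times after the first shock, it is proved that the exponents can be recovered to a number of digits of order $\min(D,\sqrt{D\Rm})$. The proof rests on two properties of the moments: they are holomorphic in almost a half-plane of complex Reynolds numbers, and their asymptotic expansion has a factorially bounded remainder. No procedure that uses only these properties can do better. In particular, any fixed window of Reynolds numbers suffices for arbitrarily accurate exponents. The first subdominant correction is also obtained in closed form.
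\end{abstract}
\maketitle

\noindent Nelkin \cite{N90} deduced from the multifractal model that the moments of a velocity gradient grow as powers of the Reynolds number, $\langle(\nabla u)^p\rangle\sim R^{\chi_p}$. Schumacher, Sreenivasan and Yakhot \cite{SSY07} observed this scaling in simulations whose Reynolds numbers are too low for an inertial range.

Chakraborty, Frisch, Pauls and Ray \cite{CFPR} examined the phenomenon for the Burgers equation
\begin{equation}
\partial_tu+u\partial_xu=\nu\partial_x^2u,\qquad u(x,0)=u_0(x),
\end{equation}
with $R=1/\nu$. They considered the \emph{gradmoments}
\begin{equation}
M_p(R)=\frac1{2\pi}\int_0^{2\pi}(\partial_xu)^p\,dx,\qquad p=2,3,\dots
\end{equation}
For $u_0=\sin x$ and $t=2$ they stated the expansion
\begin{equation}
M_p=A_pR^{p-1}+B_pR^{p-2}+\dots
\label{expansion}
\end{equation}
and determined its first coefficients numerically by asymptotic extrapolation \cite{V09}. They also found that passing from double to quadruple precision improved $\chi_4$ and $\chi_6$ more than an elevenfold increase of the Reynolds number did. They gave no law for this tradeoff.

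The value $\chi_p=p-1$ has since been confirmed in forced simulations \cite{FMBG} and through two-sided bounds on averaged norms \cite{B}. The shock-layer expansions behind \eqref{expansion} are classical \cite{L56,CS79,L86,GX92} and have recently been carried through the birth of a shock \cite{CG,WYZ}. These results do not tell how accurately an exponent can be inferred from data at bounded $R$. On the other hand, the analytic continuation of noisy data is known to retain a fixed fraction of the digits at an interior point of the domain \cite{DT,GH,T20}. That fraction tends to zero at the boundary, which is where $R=\infty$ lies.

We shall prove that data with $D$ correct digits at $R\le\Rm$ determine $\chi_p$ to a number of digits of order
\begin{equation}
\mathcal N=\min\bigl(D,\sqrt{D\Rm}\bigr),
\label{law}
\end{equation}
and that this order is optimal in a sense made precise below. The reason can be given heuristically. The data turn out to determine $M_p$ at a higher Reynolds number $R$ to about $D\Rm/R$ digits. At that Reynolds number, the optimally truncated expansion \eqref{expansion} is good to about $R$ digits. The two accuracies match when $R\sim\sqrt{D\Rm}$.

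The proof consists of five statements. The first two, (A) and (B), concern the Burgers equation. The other three derive \eqref{law} from them and show that it is sharp. The letters $c$ and $C$ denote positive constants, which may depend on $u_0$, $t$ and $p$ but never on $R$, $\Rm$ or $D$.
\\

We begin with the Hopf--Cole solution \cite{HC}. Let $u_0$ be real analytic, $2\pi$-periodic and nonconstant. By Galilean invariance we may give it zero mean. Then $u=-2\nu\partial_x\ln\theta$, where
\begin{equation}
\begin{gathered}
\theta(x)=\int_{-\infty}^\infty \ue^{-RS(x,y)}dy,\\
S(x,y)=\frac12\int_0^yu_0+\frac{(x-y)^2}{4t}.
\end{gathered}
\label{hc}
\end{equation}
We put $\sigma(x)=\min_yS(x,y)$ and $J(y)=1+tu_0'(y)$, so that $\partial_y^2S=J/(2t)$.

We fix $t>-1/\min u_0'$ and assume that $J>0$ at every global minimizer of $S(x,\cdot)$, for every $x$. This excludes only finitely many times. Indeed, a minimizer with $J=0$ must have $u_0''(y)=0$ and $t=-1/u_0'(y)$, and $u_0''$ has finitely many zeros per period. Times at which shocks merge are allowed. For $u_0=\sin x$, every $t>1$ is allowed.

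Let $y_1<\dots<y_m$ be the minimizers at a real point $x_0$. The holomorphic Morse lemma gives functions $Y_i(x,\eta)$ with $Y_i(x_0,0)=y_i$ and
\begin{equation}
S\bigl(x,Y_i(x,\eta)\bigr)=\sigma_i(x)+\eta^2 .
\label{morse}
\end{equation}
They are holomorphic near the complex set $|x-x_0|\le r$, $|\eta|\le2b$, and real for real arguments. We write $J_i(x)=J(Y_i(x,0))$ and $\phi_i=\partial_\eta Y_i$. Then
\begin{equation}
\phi_i(x,0)=2\sqrt{t/J_i},\qquad
U_i\equiv2\sigma_i'=\frac{x-Y_i(x,0)}{t}.
\end{equation}
The $U_i$ are the branches of the inviscid velocity, and $U_1>\dots>U_m$. For $r$ small and $x$ real, $S\ge\sigma+c$ outside the intervals $|\eta|<b/2$ of these charts. The lowest branch is $\sigma_1$ for $x<x_0$ and $\sigma_m$ for $x>x_0$.

The \emph{shocks}, that is the points with $m\ge2$, are therefore isolated, and finitely many charts cover a period. There is at least one shock. Otherwise the minimizer would be continuous in $x$ and would take every real value, although $J<0$ somewhere.

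Our first statement controls all orders of \eqref{expansion} at once.

\smallskip\noindent\textbf{(A)} \emph{There are numbers $a_k$, with $a_0\ne0$, and a constant $\Lambda$ such that, for $R\ge C$ and every $n\ge0$,}
\begin{equation}
\Bigl|R^{1-p}M_p(R)-\sum_{k<n}a_kR^{-k}\Bigr|\le\frac{\Lambda^{n+1}n!}{R^n}.
\label{gevrey}
\end{equation}

\smallskip
To prove this, we approximate $f(\nu)=\nu^{p-1}M_p$ on each window $W_\rho=[1/(4\rho),1/\rho]$, with $\rho$ large, by a function holomorphic in the disk $|\nu|<2/\rho$. We use a truncation of the kind familiar in analytic stationary phase \cite{S82}:
\begin{equation}
\begin{gathered}
\alpha_i(x,\nu)=\int_{|\tau|<b\sqrt\rho}\ue^{-\tau^2}\phi_i(x,\tau\sqrt\nu)\,d\tau,\\
\Theta=\sum_i\ue^{-\sigma_i/\nu}\alpha_i .
\end{gathered}
\end{equation}
Since $\alpha_i$ is even in $\sqrt\nu$, it is holomorphic in the disk. There it equals $2\sqrt{\pi t/J_i}+O(1/\rho)$, and this estimate may be differentiated in $x$.

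For $\nu\in W_\rho$ and real $x$, the quantity $\sqrt\nu\,\Theta$ is the integral \eqref{hc} restricted to $|\eta|<b\sqrt{\rho\nu}$ in each chart. On the omitted set $S\ge\sigma+c$, and an $x$ derivative costs at most a factor $C\rho$. Hence
\begin{equation}
\partial_xu=-2\nu\partial_x^2\ln\Theta+O(\ue^{-c\rho}).
\end{equation}
At a fixed distance from the shocks only the lowest branch $i$ matters. Up to a similar error, $\partial_xu$ then equals
\begin{equation}
E_i=U_i'-2\nu\partial_x^2\ln\alpha_i ,
\end{equation}
which is bounded and holomorphic in $x$ and $\nu$.

Near a shock, placed at $x=0$, we set $x=\nu X$ with $X$ real and $|X|\le\kappa\rho$. For complex $\nu$ in the disk we have $|\nu X|\le2\kappa$, and $T=\ue^{\sigma(0)/\nu}\Theta$ takes the form
\begin{equation}
T=\sum_i\alpha_i(\nu X,\nu)\exp\Bigl[-\frac X2\int_0^1U_i(\tau\nu X)\,d\tau\Bigr].
\end{equation}
This is holomorphic in $\nu$, including at $\nu=0$. Its exponents are $-X[U_i(0)+O(\kappa)]/2$. We take $\kappa$ small compared with $r$ and with the gaps between the $U_i(0)$, and then a large constant $L$. For $X\ge L$ the last term is more than twice the sum of the moduli of the others. For $X\le-L$ the first term is. For $|X|\le L$ each term is within $O(1/\rho)$ of a positive number bounded away from zero.

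In all cases $|T|$ is comparable to the sum of the moduli of its terms. Differentiation in $X$ multiplies each term by a bounded factor. Thus $\partial_X^2\ln T$ is bounded and holomorphic in $\nu$.

Fix $\delta$ with $2\kappa<\delta<r$. For $\nu\in W_\rho$ we have $\kappa\rho\nu\ge\kappa/4$. Up to $O(\ue^{-c\rho})$, the interval $|x|\le\delta$ therefore contributes to $2\pi f$ the amount
\begin{multline}
\int_{-\kappa\rho}^{\kappa\rho}(-2\partial_X^2\ln T)^p\,dX\\
+\nu^{p-1}\Bigl[\int_{-\delta}^{-\kappa\rho\nu}E_1^p\,dx+\int_{\kappa\rho\nu}^\delta E_m^p\,dx\Bigr].
\end{multline}
All three integrals are holomorphic in the disk. Adding the contributions of the other shocks and of the shock-free intervals, we obtain a holomorphic function $G_\rho$ with
\begin{equation}
\begin{aligned}
|G_\rho|&\le C\rho&&\text{for }|\nu|<2/\rho,\\
|f-G_\rho|&\le C\ue^{-c\rho}&&\text{on }W_\rho .
\end{aligned}
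\end{equation}

It remains to join these approximations, in the spirit of the Ramis--Sibuya theorem \cite{RS}. Let $\rho_j=2^j\rho_0$ and $H_j=G_{\rho_{j+1}}-G_{\rho_j}$. Then $H_j=O(\rho_j)$ for $|\nu|<1/\rho_j$, and $H_j=O(\ue^{-c\rho_j})$ on the segment $[1/(4\rho_j),1/(2\rho_j)]$.

We use the two-constants theorem \cite{Ran}: a holomorphic function bounded by $M$ in a disk and by $\epsilon\le M$ on a segment is bounded by $\epsilon^\omega M^{1-\omega}$ in a smaller concentric disk, where $\omega>0$ depends only on the shape of the configuration. With a new $c$, it gives $|H_j|\le C\ue^{-c\rho_j}$ for $|\nu|\le3/(4\rho_j)$. We define $a_k$ as the sum of the $k$th Taylor coefficients of $G_{\rho_0}$ and of all the $H_j$. This sum converges by Cauchy's inequalities.

If $1/(2\rho_l)<\nu\le1/\rho_l$, then
\begin{equation}
f=G_{\rho_0}+\sum_{j<l}H_j+O(\ue^{-c/\nu}).
\end{equation}
To obtain \eqref{gevrey} we must bound the order-$n$ Taylor remainder of $H_j$ for $j<l$, and its Taylor polynomial of degree $n-1$ for $j\ge l$. In the first case $2\rho_j\nu\le1$, and in the second $2\rho_j\nu>1$. In both, Cauchy's inequalities give the bound $C(n+1)(2\rho_j\nu)^n\ue^{-c\rho_j}$. The inequality $\rho^n\ue^{-c\rho/2}\le n!\,(2/c)^n$ allows us to sum over $j$, and it also handles the term $\ue^{-c/\nu}$. The remainder of $G_{\rho_0}$ is $O((\rho_0\nu)^n)$. This proves \eqref{gevrey}.

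Finally $a_0=A_p=\lim_{\rho\to\infty}G_\rho(0)$, that is
\begin{equation}
A_p=\sum_{\rm shocks}\int\frac{dX}{2\pi}\Bigl[-2\partial_X^2\ln\sum_i\frac{\ue^{-U_iX/2}}{\sqrt{J_i}}\Bigr]^p .
\end{equation}
The second derivative of the logarithm is a variance and is strictly positive. Hence $a_0\neq0$, which completes the proof of (A).
\\

When every shock has just two minimizers $y_-<y_+$, the first two coefficients are elementary. Let $\xi=u_0'/J$ be the inviscid gradient, and define at each shock
\begin{equation}
\begin{aligned}
s&=U_--U_+,\\
s_1&=\frac{tu_0''(y_-)}{J_-^2}-\frac{tu_0''(y_+)}{J_+^2}+\frac{\xi_--\xi_+}{s}\ln\frac{J_+}{J_-}.
\end{aligned}
\end{equation}
With $I_p=\int\sech^{2p}X\,dX=\sqrt\pi\,\Gamma(p)/\Gamma(p+\frac12)$ and $c_p=2I_p/[\pi(-8)^p]$, we have
\begin{align}
A_p={}&c_p\sum_{\rm shocks}s^{2p-1},\label{Ap}\\
B_p={}&(2p-1)c_p\sum_{\rm shocks}s^{2p-1}\Bigl[\frac{s_1}s-\frac{2p}{p-1}\frac{\xi_-+\xi_+}{s^2}\Bigr]\nonumber\\
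&+\delta_{p2}\langle\xi^2\rangle ,\label{Bp}
\end{align}
where $\langle\xi^2\rangle$ is the spatial average over the smooth part of the inviscid solution.

To see this, take $\rho=1/\nu$ and call $\Theta_\pm$ the two terms of $\Theta$. Let
\begin{equation}
v_\pm=-2\nu\partial_x\ln\Theta_\pm=U_\pm+\nu tu_0''/J_\pm^2+O(\nu^2),
\end{equation}
and put $\Delta=v_--v_+$ and $w=\ln(\Theta_+/\Theta_-)$. Then $dx=2\nu\,dw/\Delta$. Up to an exponentially small error, $\partial_xu=g-h$ with
\begin{equation}
g=\frac{v_-'+v_+'}2-\frac{\Delta'}2\tanh\frac w2,\quad
h=\frac{\Delta^2}{8\nu}\sech^2\frac w2 .
\end{equation}
Inverting the relation between $w$ and $x$ gives, with errors $O(\nu^2(1+w^2))$,
\begin{equation}
\begin{aligned}
x&=\nu[2w+\ln(J_+/J_-)]/s,\\
\Delta&=s+\nu s_1+2\nu w(\xi_--\xi_+)/s .
\end{aligned}
\end{equation}
The logarithm is the classical displacement of a shock by diffusion \cite{L56}. Terms odd in $w$ integrate to zero, so that
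\begin{align}
\int h^pdx&=\frac{4\nu I_ps^{2p-1}}{(8\nu)^p}\Bigl[1+(2p-1)\frac{\nu s_1}s+O(\nu^2)\Bigr],\nonumber\\
\int gh^{p-1}dx&=\frac{4\nu I_{p-1}s^{2p-3}}{(8\nu)^{p-1}}\Bigl[\frac{\xi_-+\xi_+}2+O(\nu)\Bigr].\nonumber
\end{align}
The other terms of $(g-h)^p$ that contain $h$ contribute $O(\nu^{3-p})$. The term $g^p$ and the shock-free intervals contribute $\langle\xi^p\rangle+o(1)$ to $M_p$, which affects $B_p$ only for $p=2$. Since $I_{p-1}/I_p=(2p-1)/(2p-2)$, Eqs.~\eqref{Ap} and \eqref{Bp} follow.

For $u_0=\sin x$, let $y_0$ be the root of $y_0=t\sin y_0$ in $(0,\pi)$. Then $s=2\sin y_0$, $J_\pm=J=1-t\cos y_0$ and $\xi_\pm=-\cos y_0/J$, whence
\begin{equation}
\frac{B_p}{A_p}=-(2p-1)\Bigl[\frac t{J^2}+\frac{p}{p-1}\frac{4\xi_\pm}{s^2}\Bigr]+\delta_{p2}\frac{\langle\xi^2\rangle}{A_2}.
\label{sine}
\end{equation}
At $t=2$, evaluation by hand gives $t/J^2=0.745381$, $4\xi_\pm/s^2=0.216826$ and $\langle\xi^2\rangle/A_2=1.0212$. Table~\ref{t:ratio} compares \eqref{sine} with the numerical values of Ref.~\cite{CFPR}. All digits agree for $4\le p\le7$. The largest differences occur for $p=2$, where the extrapolated subdominant exponent was $-0.002$ instead of $0$, and for $p=10$, where $B_p$ was given to two digits.

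\begin{table}[b]
\begin{tabular}{c|c|c}
order $p$&Eq.~\eqref{sine}&Ref.~\cite{CFPR}\\ \hline
2&2.5159&2.5344\\
3&5.3531&5.3520\\
4&7.2414&7.2414\\
5&9.1477&9.1477\\
6&11.0613&11.0613\\
7&12.9785&12.9785\\
8&14.8977&14.8980\\
9&16.8183&16.8222\\
10&18.7397&19.0604
\end{tabular}
\caption{The ratio $|B_p/A_p|$ for $u_0=\sin x$ at $t=2$.}
\label{t:ratio}
\end{table}

The formula also shows the limits of extended self-similarity \cite{ESS}. Using $M_2/A_2$ in place of $R$ replaces $B_p/A_p$ by $B_p/A_p-(p-1)B_2/A_2$ \cite{CFPR}. At $t=2$ and large $p$, these two quantities behave as $-1.92\,p$ and $0.59\,p$. The gain thus tends to a factor of about $3.25$, and the correction remains of order $1/R$.
\\

We now turn to complex Reynolds numbers. For $K\ge1$ let
\begin{equation}
\Omega_K=\bigl\{R=(\sqrt z+K)^2:\ \re z>0\bigr\}.
\label{omega}
\end{equation}
This is a half-plane with a parabolic margin removed. In it $|R|\ge K^2$ and $\re R\ge K|R|^{1/2}$.

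\smallskip\noindent\textbf{(B)} \emph{For $K$ large enough, $M_p$ extends holomorphically to $\Omega_K$, and $|M_p(R)|\le C|R|^p$ there.}

\smallskip
The difficulty is that for complex $R$ the terms of $\theta$ oscillate and can cancel, which produces poles of $u$ on the real axis. We avoid them with a contour that depends on $R$. For real $x$ and $\lambda$,
\begin{equation}
\begin{gathered}
\theta(x+\lambda/R)=\ue^{-\lambda^2/(4tR)}Z(x,\lambda,R),\\
Z=\int\ue^{-RS(x,y)-\lambda(x-y)/(2t)}dy .
\end{gathered}
\end{equation}
The gradient at the point $x+\lambda/R$ is thus $1/t-2R\,\partial_\lambda^2\ln Z$.

For smooth $\psi$, integration by parts gives, uniformly in $\re R>0$,
\begin{equation}
\int_{-b}^b\ue^{-R\eta^2}\psi(\eta)\,d\eta=\sqrt{\pi/R}\,\psi(0)+O(1/|R|).
\end{equation}
We apply this in the charts \eqref{morse}. The rest of the $y$ axis contributes $O(\ue^{-(\sigma+c)\re R})$, and $\ue^{-c\re R}\le C/|R|$ in $\Omega_K$. For $k=0,1,2$ and bounded $\lambda$ we obtain
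\begin{multline}
\sqrt{\frac R{4\pi t}}\,\partial_\lambda^kZ=\sum_i\frac{(-U_i/2)^k}{\sqrt{J_i}}\,\ue^{-R\sigma_i-\lambda U_i/2}\\
+O\bigl(|R|^{-1/2}\ue^{-\sigma\re R}\bigr).
\label{sp}
\end{multline}

Let $\Gamma$ be the following periodic sawtooth in the $(x,\lambda)$ plane. At each shock, $\lambda$ rises from $-L$ to $L$ at fixed $x$. It stays equal to $L$ on a short interval to the right of the shock, and to $-L$ on a short interval to the left. Between these intervals it varies linearly.

On a vertical piece all the $\sigma_i$ coincide, so the sum in \eqref{sp} for $k=0$ is $\ue^{-R\sigma}$ times a sum of positive terms. Just to the right of a shock, branch $m$ has both the smallest $\sigma_i$ and the smallest $U_i$. The ratio of any other term to it has modulus at most $C\ue^{-cL}$, whatever the phase of $R$. The same holds for branch $1$ on the left. Elsewhere there is a single term.

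Choosing first $L$ and then $K$ large, we get on all of $\Gamma$
\begin{equation}
|Z|\ge c|R|^{-1/2}\ue^{-\sigma\re R},\qquad|\partial_\lambda^kZ|\le C|Z| .
\end{equation}
Consequently the integral over one period
\begin{equation}
\frac1{2\pi}\int_\Gamma\Bigl(\frac1t-2R\,\partial_\lambda^2\ln Z\Bigr)^p\Bigl(dx+\frac{d\lambda}R\Bigr)
\end{equation}
is holomorphic in $\Omega_K$ and is $O(|R|^p)$. For real $R$, the point $x+\lambda/R$ stays on the real axis and advances by $2\pi$, so the integral equals $M_p$. This proves (B).
\\

We can now address the tradeoff. A procedure for measuring an exponent must work without knowing its value. We therefore introduce the class $\mathcal C(K,q,\Lambda)$ of functions $F$, real for real $R$, with two properties:

(i) $F$ is holomorphic in $\Omega_K$, and $|F|\le\Lambda|R|^q$ there;

(ii) for some real exponent $\chi$ with $|\chi|\le q$, the function $R^{-\chi}F$ has an expansion with the bound \eqref{gevrey} for $R>K^2$, and $|a_0|\ge1/\Lambda$.

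By (A) and (B), $M_p$ belongs to such a class with $q=p$. From here on, constants depend only on $K$, $q$ and $\Lambda\ge1$. By \emph{$D$-digit data} we mean values with arbitrary relative errors of at most $10^{-D}$, whether these come from rounding or from discretization. The data are then processed exactly.

First, digits can be exchanged for Reynolds number.

\smallskip\noindent\textbf{(C)} \emph{Let $F\in\mathcal C$ and $\Rm\ge4K^2$. From $D$-digit data at $\lceil D/2\rceil$ Reynolds numbers in $[\Rm/2,\Rm]$, an explicit linear formula gives values $\hat F(R)$ such that, for all $R\ge\Rm$,}
\begin{equation}
|\hat F(R)-F(R)|\le23\,\Lambda R^q\exp\Bigl(-\frac{D\Rm}{8R}\Bigr).
\label{exchange}
\end{equation}

\smallskip
The formula is interpolation with a Blaschke product, a standard tool of optimal recovery \cite{Osi}. In the variable $z=(\sqrt R-K)^2$, the function $\mathcal F(z)=R^{-q}F(R)$ is bounded by $\Lambda$ in the right half-plane. Let $z_*\ge\Rm/4$ correspond to $\Rm$. We take $n=\lceil D/2\rceil$ nodes $z_j=z_*(n+j)/(2n)$, $1\le j\le n$, whose Reynolds numbers lie in $[\Rm/2,\Rm]$. Define
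\begin{equation}
\Pi(z)=\prod_j\frac{z-z_j}{z+z_j},\qquad
\omega_j(z)=\frac{2z\,\Pi(z)}{(z^2-z_j^2)\,\Pi'(z_j)} .
\end{equation}
For real $z>z_*$, integrate $2z\mathcal F(z')/[\Pi(z')(z'^2-z^2)]$ with respect to $z'$ around the half-plane. On the imaginary axis $|\Pi|=1$ and the kernel is the Poisson kernel. The residue theorem thus gives
\begin{equation}
\Bigl|\mathcal F(z)-\sum_j\omega_j(z)\mathcal F(z_j)\Bigr|\le\Lambda\,\Pi(z)\le\Lambda\,\ue^{-nz_*/z},
\end{equation}
where we used $(z-z_j)/(z+z_j)\le\ue^{-2z_j/z}$. The weights satisfy
\begin{equation}
|\omega_j|\le\prod_{k\ne j}\frac{z_j+z_k}{|z_j-z_k|}\le\frac{(4n)^{n-1}}{(j-1)!\,(n-j)!},
\end{equation}
so that $\sum_j|\omega_j|\le(8\ue)^n\le22^n$. We let $\hat F$ be $R^q$ times the interpolation sum evaluated on the data. Its error is at most $\Lambda R^q(\ue^{-nz_*/z}+22^n10^{-D})$. Since $z\le R$ and $\sqrt{22}/10<\ue^{-1/8}$, this gives \eqref{exchange}, the case $R=\Rm$ following by continuity.

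The main result follows by combining this exchange with an extrapolation to infinite Reynolds number.

\smallskip\noindent\textbf{(D)} \emph{Let $F\in\mathcal C$, and let $D$ and $\Rm$ exceed suitable constants. From $D$-digit data at $O(D)$ Reynolds numbers in $[\Rm/2,\Rm]$, an explicit procedure gives a number $\hat\chi$ with}
\begin{equation}
|\hat\chi-\chi|\le C\exp\bigl[-c\min\bigl(D,\sqrt{D\Rm}\bigr)\bigr].
\label{main}
\end{equation}
\emph{In particular this holds for $F=M_p$ and $\chi=\chi_p$.}

\smallskip
Suppose first that $\rho$ is large and that we have values $\hat F$ with relative error $\epsilon\le1/2$ at the points $R_j=\rho\ell/(\ell+j)$, $0\le j\le\ell$. These lie in $[\rho/2,\rho]$ and are equally spaced in $\nu$. We use the Richardson-type quotient
\begin{equation}
\hat\chi=\frac{\sum_j(-1)^j\binom\ell j\ln|\hat F(R_j)|}{\sum_j(-1)^j\binom\ell j\ln R_j}.
\label{estimator}
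\end{equation}
The sums annihilate polynomials in $\nu$ of degree less than $\ell$. By the mean value theorem for finite differences, the denominator has modulus at least $(\ell-1)!/(2\ell)^\ell\ge11^{-\ell}$. Errors in the logarithms are therefore amplified by at most $22^\ell$.

Let $P(\nu)=\sum_{k<n}a_k\nu^k$ with $n=\lfloor\rho/(200\Lambda)\rfloor$. By (ii), $R^{-\chi}F$ differs from $P$ at the nodes by at most $\Lambda100^{-n}\le C\ue^{-c\rho}$. Moreover $|a_k|\le\Lambda^{k+1}k!$, and $k!\le n^{k-1}$ for $1\le k\le n$. In the complex disk $|\nu|\le100/\rho$ we thus have
\begin{equation}
|P-a_0|\le200\Lambda^2/\rho\le|a_0|/2 .
\end{equation}
So $\ln(P/a_0)$ is holomorphic and bounded by one in this disk. At the nodes, where $\nu\le2/\rho$, it is within $2\cdot50^{-\ell}$ of its Taylor polynomial of degree $\ell-1$. It follows that
\begin{equation}
|\hat\chi-\chi|\le C\,22^\ell\bigl(50^{-\ell}+\ue^{-c\rho}+\epsilon\bigr).
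\end{equation}
With $\ell=\lfloor\frac14\min(c\rho,\ln\epsilon^{-1})\rfloor$, the right-hand side is $O(\ue^{-0.8\ell})$.

If $D\le\Rm$, we apply \eqref{estimator} directly to the data, with $\rho=\Rm$ and $\epsilon=10^{-D}$. The error is $O(\ue^{-cD})$. If $D>\Rm$, we take $\rho=2\sqrt{D\Rm}$ and obtain the values $\hat F(R_j)$ from (C). Since $|F|\ge cR^{-q}$ at large $R$, their relative error is at most $C\rho^{2q}\ue^{-\rho/32}$. The error on $\chi$ is then $O(\ue^{-c\rho})$. This proves (D).

For gradmoments, even the requirement that $\Rm$ be large can be dropped. Since $\theta>0$ for real $x$ and $R$, the function $M_p$ is holomorphic near every positive $R$. Suppose that it is bounded and holomorphic within distance $8d$ of a point $R_1$, and known to accuracy $\epsilon$ on $[R_1-d,R_1]$. Polynomial interpolation at $n$ equally spaced points gives it on $[R_1,R_1+d]$ with error $O(2^{-n}+(4\ue)^n\epsilon)$. Taking $n$ to be a small multiple of $\ln\epsilon^{-1}$ retains a fixed fraction of the digits. Finitely many such steps reach the range where (D) applies. Hence \emph{$D$-digit data in any fixed interval of Reynolds numbers, however low, determine $\chi_p$ with error $O(\ue^{-c\sqrt D})$}, with constants that now depend on the interval.
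\\

We finally show that the order \eqref{law} cannot be improved.

\smallskip\noindent\textbf{(E)} \emph{Let $F\in\mathcal C(K,q,\Lambda)$, for instance $F=M_p$. Let $\Rm$ be large and $D\ge\ln\ln\Rm$. There is a function $\tilde F\in\mathcal C(K,q+1,\Lambda')$, with $\Lambda'$ depending only on $\Lambda$, that agrees with $F$ to $D$ digits for $K^2<R\le\Rm$ and has exponent $\chi+\mu$, where $\mu\ge\ue^{-C\mathcal N}$. Furthermore, given any $n\ge\Rm$ points in this range, there is an $\tilde F$ in the same class that equals $F$ at these points and has $\mu=\exp(-6\sqrt{n\Rm})$.}

\smallskip
For the first assertion with $D\le\Rm$, it suffices to take $\tilde F=R^\mu F$ with $\mu=10^{-D}/(2\ln\Rm)$.

For the other cases we use the variable $\zeta=1/(1+\Rm\nu)$. It maps $\re R>0$ onto the disk with diameter $[0,1]$, and $(0,\Rm]$ onto $(0,\frac12]$. Choose $n\ge\Rm$ nodes $\zeta_j\in[0,\frac12]$, with repetitions allowed. Let $Q(\zeta)$ be the polynomial of degree less than $n$ that interpolates $-\ln(1-\zeta)=\ln(1+R/\Rm)$ at these nodes. We set $\rho=2\sqrt{n\Rm}$, $\mu=\ue^{-3\rho}$ and
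\begin{equation}
\tilde F=F\exp\bigl\{\mu\bigl[\ln(1+R/\Rm)-Q(\zeta)\bigr]\bigr\}.
\label{impostor}
\end{equation}

The divided difference of order $k\ge1$ of $-\ln(1-\zeta)$ is
\begin{equation}
\int_1^\infty\frac{d\tau}{\prod_{j\le k+1}(\tau-\zeta_j)}\le\frac2{\prod_{j\le k}(1-\zeta_j)} .
\end{equation}
Within distance $d$ of the disk we have $|\zeta-\zeta_j|\le(1-\zeta_j)(1+2d)$. Newton's interpolation formula then gives
\begin{equation}
|Q(\zeta)|\le2n\,\ue^{2nd}.
\label{Qbound}
\end{equation}
With $d=0$, this shows that the exponential in \eqref{impostor} is $O(|R|)$ in $\Omega_K$. Property (i) thus holds with $q+1$.

To check (ii), write $\tilde F=R^\mu F\Phi$, where
\begin{equation}
\Phi(\nu)=\exp\bigl\{\mu\bigl[\ln(\nu+1/\Rm)-Q(\zeta)\bigr]\bigr\}.
\end{equation}
Let $\nu$ be complex and within $1/\rho$ of $[0,1]$. Since $\rho\ge2\Rm$, we have $|1+\Rm\nu|\ge\frac12$, and $\zeta$ lies within $d=2\Rm/\rho$ of the disk. Here $2nd=\rho$, so by \eqref{Qbound} the square bracket is $O(\ue^{2\rho})$. Hence $|\Phi-1|\le C\ue^{-\rho}$. Cauchy's inequalities give, on $[0,1]$ and for $k\ge1$,
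\begin{equation}
|\Phi^{(k)}|/k!\le C\rho^k\ue^{-\rho}\le Ck! .
\end{equation}
By Taylor's formula, $\Phi$ satisfies a bound of the form \eqref{gevrey} with an absolute constant, and $\Phi(0)$ is close to one. Such bounds are preserved under products, because $k!\,(l-k)!\le l!$. Thus $\tilde F$ satisfies (ii) with exponent $\chi+\mu$.

Placing the nodes at the given points proves the second assertion. For the first assertion with $D>\Rm$, we place $n=\lceil4D\rceil$ nodes at $\zeta=0$. For $R\le\Rm$, the bracket in \eqref{impostor} is then $\sum_{k\ge n}\zeta^k/k\le2^{-n}\le10^{-D}$. So $\tilde F$ agrees with $F$ to $D$ digits, while $\mu\ge\exp(-C\sqrt{D\Rm})$. This completes the proof of (E).

The same data can come from $F$ or from $\tilde F$, so every procedure errs by at least $\mu/2$ on one of them. Together with (D), this shows that the best attainable number of digits over the class $\mathcal C(K,q+1,\Lambda')$ is of exact order $\mathcal N$.

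The law has two regimes. For $D\le\Rm$, the accuracy is of the order set by the precision alone. This agrees qualitatively with the comparison of double and quadruple precision in Ref.~\cite{CFPR}. For $D\ge\Rm$, only the product $D\Rm$ matters, so that doubling the number of digits is worth as much as doubling the Reynolds number. The second regime requires dense sampling. By (E), data restricted to integer Reynolds numbers, as in the 400-digit calculation of Ref.~\cite{CFPR}, cannot guarantee more than $O(\Rm)$ digits at any precision. The procedure of (D) has no such ceiling.

Some limitations should be kept in mind. The optimality refers to procedures that use only (i) and (ii); the functions $\tilde F$ are not claimed to be gradmoments of a Burgers flow. Property (ii) assumes corrections in integer powers of $1/R$, which we have proved for the Burgers equation only. Our constants are not optimized, and we have not tested the procedure numerically. The exceptional times, which include the births of shocks, and averages over random flows are not covered. Statements (C), (D) and (E), however, make no use of the Burgers equation. The law \eqref{law} will hold for any Navier--Stokes observable for which (i) and (ii) can be established, and whether they hold there is an open question.

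\begin{thebibliography}{99}
\bibitem{N90} M. Nelkin, Phys. Rev. A {\bf 42}, 7226 (1990).
\bibitem{SSY07} J. Schumacher, K. R. Sreenivasan and V. Yakhot, New J. Phys. {\bf 9}, 89 (2007).
\bibitem{CFPR} S. Chakraborty, U. Frisch, W. Pauls and S. S. Ray, Phys. Rev. E {\bf 85}, 015301(R) (2012); arXiv:1111.2999.
\bibitem{V09} J. van der Hoeven, J. Symb. Comput. {\bf 44}, 1000 (2009).
\bibitem{FMBG} J. Friedrich, G. Margazoglou, L. Biferale and R. Grauer, arXiv:1804.09200.
\bibitem{B} A. Boritchev, Geom. Funct. Anal. {\bf 23}, 1730 (2013); Arch. Ration. Mech. Anal. {\bf 214}, 331 (2014).
\bibitem{L56} M. J. Lighthill, in {\it Surveys in Mechanics}, edited by G. K. Batchelor and R. M. Davies (Cambridge University Press, 1956).
\bibitem{CS79} D. G. Crighton and J. F. Scott, Phil. Trans. R. Soc. London A {\bf 292}, 101 (1979).
\bibitem{L86} R. W. Lardner, Quart. Appl. Math. {\bf 44}, 293 (1986).
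\bibitem{GX92} J. Goodman and Z. Xin, Arch. Ration. Mech. Anal. {\bf 121}, 235 (1992).
\bibitem{CG} S. Chaturvedi and C. Graham, arXiv:2204.01170.
\bibitem{WYZ} C. Wang, Y. Yang and Z. Zhang, arXiv:2610.16420.
\bibitem{DT} L. Demanet and A. Townsend, arXiv:1605.09601.
\bibitem{GH} Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715.
\bibitem{T20} L. N. Trefethen, arXiv:1908.11097.
\bibitem{HC} E. Hopf, Comm. Pure Appl. Math. {\bf 3}, 201 (1950); J. D. Cole, Quart. Appl. Math. {\bf 9}, 225 (1951).
\bibitem{S82} J. Sj\"ostrand, {\it Singularit\'es analytiques microlocales}, Ast\'erisque {\bf 95} (1982).
\bibitem{RS} J.-P. Ramis and Y. Sibuya, Asymptotic Anal. {\bf 2}, 39 (1989).
\bibitem{Ran} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec. 4.3.
\bibitem{ESS} R. Benzi, S. Ciliberto, R. Tripiccione, C. Baudet, F. Massaioli and S. Succi, Phys. Rev. E {\bf 48}, R29 (1993).
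\bibitem{Osi} K. Yu. Osipenko, {\it Optimal Recovery of Analytic Functions} (Nova Science, 2000).
\end{thebibliography}
\end{document}
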